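\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hb}{\mathrm{h}}
\newcommand{\tH}{\widetilde{H}}

\title{The integral homology of the dynamical moduli space of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all integral homology groups of the moduli space $\M_d$ of degree $d$ rational maps, for every $d\geq 2$. In positive dimensions they are sums of cyclic groups of prime order, and we give closed formulas for the multiplicities. We also show that $\M_d$ is always $2$-connected, which corrects an earlier computation of its fundamental group. It is contractible only for $d=2$.
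\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Rat_d$ be the space of rational self-maps of $\mathbb{CP}^1$ of degree $d\geq 2$. Identifying maps that are conjugate under a M\"obius transformation gives the dynamical moduli space
$$\M_d=\Rat_d\big/\mathrm{PSL}_2(\CC),$$
an affine variety of dimension $2d-2$ \cite{Sil}.

The homology of $\Rat_d$ and of its based version is well understood, through the work of Segal \cite{Seg}, of F. Cohen, R. Cohen, Mann and Milgram \cite{CCMM}, and of Havlicek \cite{Hav}. Less is known about the quotient. Milnor \cite{Mil} proved that $\M_2\cong\CC^2$. Bergeron, Filom and Nariman \cite{BFN} proved that every $\M_d$ is rationally acyclic. For primes $p\nmid d^3-d$ they also identified its mod $p$ cohomology with that of a space of Toeplitz matrices studied by Milgram \cite{Mlg}, and they deduced that $\M_d$ is not contractible for $d\geq7$. Their method does not reach the primes that divide the orders of automorphism groups of rational maps, and these always include $2$ and $3$.

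Here we treat all primes and obtain the integral homology.

\begin{theorem}\label{main1}
For all $d\geq2$ and $i\geq1$, the group $H_i(\M_d;\Z)$ is a finite direct sum of cyclic groups of prime order.
\end{theorem}

To count the summands, fix a prime $p$ and define polynomials $b_n$ in $t$ by
$$\sum_{n\geq0}b_nv^n=\frac1{1-v}\prod_{i\geq1}\frac{1+t^{2p^i-1}v^{p^i}}{1-t^{2p^i-2}v^{p^i}}.$$
Put $r_n=b_n+tb_{n-1}$, with $b_{-1}=0$, and
\begin{align*}
a_n&=\sum_{i=0}^nt^{2i}r_{n-i},& q_n&=\sum_{i=0}^n(i+1)\,t^ir_{\lfloor(n-i)/2\rfloor},\\
c_n&=\sum_{i=0}^nt^{4\lfloor i/2\rfloor}r_{n-i},& g_n&=\sum_{i=0}^n\chi_i\,t^ir_{\lfloor(n-i)/2\rfloor},
\end{align*}
where $\chi_i=1,-1,0$ for $i\equiv0,1,2\pmod3$. A bar means that $1$ is subtracted, so $\bar b_n=b_n-1$. Finally, set $\hat a_n=\bar a_n+t\bar a_{n-1}$ and $\hat b_n=\bar b_n+t\bar b_{n-1}$.

\begin{theorem}\label{main2}
Let $d\geq2$, let $p^e$ be the largest power of $p$ dividing one of $d-1,d,d+1$, and put $d_j=\lfloor d/p^j\rfloor$. The number of summands $\Z/p$ in $H_i(\M_d;\Z)$ is the coefficient of $t^i$ in $\bar P/(1+t)$, where $\bar P=\sum_{i>0}\dim H^i(\M_d;\F_p)\,t^i$ is given as follows.
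\begin{enumerate}
\item If $p\nmid d^3-d$, then $\bar P=\bar b_d$.
\item If $p\mid d$, then
$$\bar P=\frac t{1-t^2}\Bigl[t\sum_{j=1}^e\hat a_{d_j}-t\sum_{j=1}^{e-1}\hat b_{d_j}-\hat b_d\Bigr].$$
\item If $p$ is odd and $p\mid d^2-1$, then
$$\bar P=\frac t{1-t^4}\Bigl[(t^3+t^4)\Bigl(\sum_{j=1}^e\bar c_{d_j}-\sum_{j=1}^{e-1}\bar b_{d_j}\Bigr)-(1+t^3)\bar b_d\Bigr].$$
\item If $p=2$ and $d$ is odd, put $\Theta=\sum_{j=2}^e\bigl((1+t)q_{d_j}-(2+t)a_{d_j}+b_{d_{j-1}}\bigr)$. Then
$$\bar P=\frac{t^2}{(1-t)^2}\Bigl[t\Theta+\frac23(t+t^2)\bar q_{d_1}-2t\bar a_{d_1}+\frac{3(1+t^2)\bar b_d+(t+t^2)(1-t)^2\bar g_{d_1}}{3(1+t+t^2)}\Bigr].$$
\end{enumerate}
\end{theorem}

The formula in case (1) is due to \cite{BFN} and \cite{Mlg}. For $3\leq d\leq6$, the non-zero reduced homology groups of $\M_d$ are these:
$$\begin{array}{c|cccccc}
d&H_3&H_4&H_5&H_6&H_7&H_8\\\hline
3&\Z/3&&&&&\\
4&\Z/2&\Z/3&\Z/2&&&\\
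5&\Z/5&\Z/6&\Z/10&\Z/2&\Z/5&\\
6&\Z/3&\Z/30&\Z/2\oplus\Z/30&(\Z/2)^2&\Z/6&\Z/10
\end{array}$$

The formulas give $H_1(\M_d;\Z)=0$, whereas \cite[Theorem 1.2]{BFN} asserts that $\pi_1(\M_d)\cong\Z/2$ for odd $d$. That assertion is incorrect: its proof misses one relation, which we exhibit.

\begin{theorem}\label{main3}
The space $\M_d$ is simply connected for every $d\geq2$.
\end{theorem}

\begin{corollary}\label{main4}
Let $d\geq2$.
\begin{enumerate}
\item The homology of $\M_d$ has $p$-torsion if and only if $p\leq d$ and $(d,p)\neq(2,2),(3,2)$. In particular, $\M_d$ is contractible only for $d=2$.
\item We have $\pi_2(\M_d)=0$ and $\pi_3(\M_d)\cong\bigoplus_p(\Z/p)^{e_p}$, where $\prod_pp^{e_p}=d/\gcd(d,2)$.
\item The space $\M_3$ is homotopy equivalent to the Moore space $S^3\cup_3e^4$.
\end{enumerate}
\end{corollary}

The proofs combine Smith theory with the computations of \cite{CCMM,CLM} and the normal form $z\psi(z^p)$ for symmetric maps (see \cite{MSW}). We compare orbit spaces with Borel constructions by a classical Mayer--Vietoris sequence. Rossi \cite{Ros} applied this sequence to the related spaces $\M_{0,n+1}/\Sigma_n$, and pointed out the obstacle: the orbit space of the fixed locus may be as hard as the original space. We overcome it by induction over a family of loci that is closed under taking fixed points. At the prime $2$ we also borrow the Steenrod--Dold splitting of symmetric products \cite{Dol}, the subgroup complexes of Brown, Quillen and Webb (see \cite{Web}), and a depth argument in the manner of Chang and Skjelbred \cite{CS}.

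The paper is organized as follows. In \S\ref{background} we collect our tools and describe the loci of symmetric maps. Theorems \ref{main1} and \ref{main2} are proved together in \S\ref{homology}: cases (1)--(3) in \S\ref{cyclic}, and case (4) in \S\ref{dihedral} and \S\ref{keyproof}. Theorem \ref{main3} and Corollary \ref{main4} are proved in \S\ref{homotopy}.

\section{Background on the spaces \texorpdfstring{$\Rat_d$}{Ratd} and \texorpdfstring{$\M_d$}{Md}}\label{background}

Coefficients are in $\F_p$ unless stated otherwise, and $\beta$ is the Bockstein. For a graded vector space, or for the cohomology of a space, $P$ denotes the Poincar\'e series and $\hb$ denotes the Poincar\'e series of $\ker\beta/\operatorname{im}\beta$. We say \emph{$\beta$-acyclic} when $\hb=0$. Theorem \ref{main1} says exactly that $\tH^*(\M_d)$ is $\beta$-acyclic for every $p$. Given this, the universal coefficient theorem shows that the summands are counted by $\bar P/(1+t)$. A class \emph{descends} to a quotient if it is pulled back from it.

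\subsection{The parameter space}
Let $\Rat^*_n\subset\Rat_n$ consist of the maps fixing $\infty$.

\begin{theorem}[\cite{CCMM}, {\cite[chap. III]{CLM}}]\label{ccmm}
The inclusion $\Rat_n^*\to\Omega^2_nS^2\simeq\Omega^2S^3$ is injective in homology, and $\Rat^*_n$ is stably the wedge of the first $n$ Snaith summands of $\Omega^2S^3$. Thus $P(\Rat^*_n)=r_n$, and $\hb(\Rat_n^*)=1+t$ for $n\geq1$. The Hopf algebra $H_*(\Omega^2S^3)$ is commutative and primitively generated, and it is polynomial if $p=2$.
\end{theorem}

\begin{proposition}[cf. \cite{Hav}]\label{unbased}
If $p\nmid2n$, then $P(\Rat_n)=(1+t^3)b_n$ and $\hb(\Rat_n)=1+t^3$. Moreover $H^*(\Rat^*_n)=B\oplus\rho B$, where $\rho$ generates $H^1$ and $B$ is the image of $H^*(\Rat_n)$, and $P(B)=b_n$.
\end{proposition}

\begin{proof}
Post-composition with rotations gives a derivation $\Delta$ of $H^*(\Rat_n^*)$ of degree $-1$, which squares to zero and anticommutes with $\beta$. The class $\rho$ of the resultant satisfies $\Delta\rho=\pm n$. Hence $B=\ker\Delta=\operatorname{im}\Delta$ has the complement $\rho B$, and so $P(B)=r_n/(1+t)=b_n$ and $\hb(B)=1$. The bundle $\Rat_n\to S^2$, $f\mapsto f(\infty)$, is associated with the circle bundle of Euler number $2$. Its Wang differential is therefore $\pm2\Delta$, and the claims follow.
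\end{proof}

\subsection{The moduli space}
Write $X=\Rat_d$ and $K=\mathrm{PSU}_2$. Let $T\subset K$ be the group of rotations $z\mapsto\omega z$, let $\mu_k\subset T$ be its subgroup of order $k$, and put
$$C=\mu_p,\qquad s(z)=1/z,\qquad W=\langle s\rangle,\qquad N=T\rtimes W,\qquad V=\mu_2\times W.$$
Let $u$ generate $H^2(BT)$. The conjugation action on $X$ is proper with finite stabilizers \cite[\S4]{BFN}. By the slice theorem, $X/K\to\M_d$ is locally of the form $(\mathbb H^3\times S)/\Gamma\to S/\Gamma$, with $\Gamma$ a finite group of hyperbolic isometries. Hence $X/K\simeq\M_d$.

We use the following facts from Smith theory \cite{AP}. If an elementary abelian $p$-group $\Gamma$ acts on $E$, then $\dim H^*(E^\Gamma)\leq\dim H^*(E)$. Equality holds if and only if $H^*_\Gamma(E)\to H^*(E)$ is onto, and we then call $E$ \emph{$\Gamma$-formal}. In that case $H^*_\Gamma(E)$ is free over $H^*(B\Gamma)$ and injects into $H^*(E^\Gamma)\otimes H^*(B\Gamma)$. By the Leray--Hirsch theorem, the surjectivity, freeness and injectivity pass to $H_L^*(E)$ when the action extends to $L$ and $(L,\Gamma)$ is $(T,C)$, or $p=2$ and $(L,\Gamma)$ is $(K,V)$ or $(N,V)$.

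Let $(L,L')$ be $(K,N)$, $(T,T)$, or $(\mu_k,\mu_k)$ with $p\mid k$. If $L$ acts on $E$ with finite stabilizers whose Sylow $p$-subgroups are cyclic, there is an exact sequence
\begin{equation}\label{MV}
\cdots\to H^*(E/L)\to H^*_L(E)\oplus H^*(E^C/L')\to H^*_{L'}(E^C)\xrightarrow{\delta}H^{*+1}(E/L)\to\cdots.
\end{equation}
Indeed, by induction over equivariant cells it suffices to consider $E=L/\Gamma$. If $p\nmid|\Gamma|$, then $E^C$ is empty and $B\Gamma$ is acyclic. Otherwise the subgroups of order $p$ in $\Gamma$ are conjugate, so $E^C/L'$ is a point, and $\Gamma$ has the same cohomology as the normalizer of such a subgroup \cite{Swa}.

In any Mayer--Vietoris sequence $H\to H_1\oplus H_2\to H_{12}$, we write $I_1,I_2\subset H_{12}$ for the images of $H_1,H_2$. The image of $H$ in $H_1$ is the preimage of $I_1\cap I_2$, and there is an exact sequence
\begin{equation}\label{count}
0\to H_{12}/(I_1+I_2)\xrightarrow{\delta}\ker(H\to H_1)\to\ker(H_2\to H_{12})\to0.
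\end{equation}

\subsection{Spaces of sections}
A rank two bundle $\cF$ on $\mathbb{CP}^1$ is \emph{balanced} if it is $\mathcal O(i)\oplus\mathcal O(j)$ with $|i-j|\leq1$. Choose non-zero functionals $\ell_1,\dots,\ell_m$, up to scalars, on $m\leq3$ distinct fibers. Let $\cF_I$ be the subsheaf on which $\ell_i$ vanishes for all $i\in I$. We call $\cF$ a \emph{marked bundle} if every $\cF_I$, including $\cF$, is balanced. Then $\cF_I$ is marked too: for $i\in I$, use the map from its fiber onto the line $\ker\ell_i$. Performing this elementary transformation twice gives a twist of $\cF$.

A marked bundle is determined by $m$ and its degree, up to isomorphisms covering M\"obius transformations. In even degree, twist so that $\cF=\mathcal O^2$. The condition then says that no two $\ell_i$ are proportional, and triple transitivity applies on the base and on the fiber. Odd degrees reduce to even ones by an elementary transformation.

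For $\deg\cF=n-1$, let $R^m_n\subset\mathbb PH^0(\cF)=\mathbb{CP}^n$ be the space of nowhere vanishing sections on which no $\ell_i$ vanishes. Thus $R^0_{2k+1}=\Rat_k$ and $R_{2k+1}^1\simeq R^1_{2k}=\Rat^*_k$. The divisors $\{\ell_i=0\}$ in $R_n^0$ are transverse, and an intersection of $j$ of them is a copy of $R^j_{n-j}$. Likewise, the complement of $R_n^m$ in $R_n^{m-1}$ is a copy of $R^m_{n-1}$. Put $\Pi=\sum_nr_{\lfloor n/2\rfloor}v^n$.

\begin{lemma}\label{sections}
Let $m\in\{2,3\}$.
\begin{enumerate}
\item The restriction $H^*(R_n^{m-1})\to H^*(R^m_n)$ is injective. Equivalently, the Gysin map of the complementary divisor vanishes. We have $\sum_nP(R_n^m)v^n=\Pi/(1-tv)^{m-1}$.
\item Let $p\neq m$. Suppose an automorphism of $\cF$ covering a M\"obius transformation has order $m$ modulo scalars and permutes the marks cyclically. Its graded Brauer trace on $H^*(R^m_n)$ is the coefficient of $v^n$ in $\Pi(1-tv)/(1+(-tv)^m)$.
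\item Let $p=2$ and $m=3$, and let $\tau$ be an involution of the same kind that exchanges two marks. On $H^*(R_n^3)$, the Poincar\'e polynomial of $\ker(1+\tau)/\operatorname{im}(1+\tau)$ is coefficientwise at most $a_{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a compact subset of $R^{m-1}_n$ that carries all of its homology. Since $\ell_1$ does not vanish on this set, neither does a general $\ell_m$ close to $\ell_1$. By the uniqueness of marked bundles, $H_*(R_n^m)\to H_*(R_n^{m-1})$ is onto. The Gysin sequence now gives $P(R^m_n)=P(R_n^{m-1})+tP(R^m_{n-1})$.

(2) Let $J$ be the image in $H^*(R_n^0)$ of the Gysin map of $\{\ell_1=0\}$, so that
$$P(R^0_n)-(1+t^{-1})P(J)=P(R^1_n)-tP(R^1_{n-1}).$$
The $E_2$ page of the Leray spectral sequence of $R^m_n\subset R^0_n$ has Poincar\'e polynomial $\sum_j\binom mjt^jP(R^j_{n-j})$. By (1), this equals $P(R_n^m)+(1+t^{-1})P(J)$. Hence the only non-zero differential is a $d_2$ with image $J$.

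The automorphism acts trivially on $H^*(R_n^0)$, because the automorphism group of the unmarked bundle is connected. It permutes the summands with $0<j<m$ freely, and its action on the summand $j=m$ is twisted by the sign of an $m$-cycle. The traces therefore satisfy
$$\mathrm{tr}_n=P(R^1_n)-tP(R^1_{n-1})-(-t)^m\,\mathrm{tr}_{n-m}.$$

(3) Let $R_n^1$ be defined by the mark that $\tau$ fixes. By (1), the spectral sequence of $R^3_n\subset R^1_n$ degenerates. Its rows are $H^*(R_n^1)$, two exchanged copies of $H^{*-1}(R^2_{n-1})$, and $H^{*-2}(R^3_{n-2})$. Tate cohomology is subadditive and $a_j=r_j+t^2a_{j-1}$, so induction on $n$ applies.
\end{proof}

\subsection{The symmetry loci}\label{loci}
For $k\geq1$, define subspaces of $\Rat_k$ by
\begin{gather*}
Y_k^+=\{\psi(0)\neq\infty,\ \psi(\infty)\neq0\},\qquad Y_k^0=\{\psi(0)=\infty,\ \psi(\infty)\neq0\},\\
Y^-_k=\{\psi(0)=\infty,\ \psi(\infty)=0\}.
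\end{gather*}
We read the superscript as a number $\epsilon\in\{1,0,-1\}$ and embed $Y_k^\epsilon$ in $\Rat_{k+\epsilon}$ by $\psi\mapsto z\psi(z)$. The image consists of the maps fixing both of $0,\infty$, only $\infty$, or neither, respectively. Thus $Y_k^\epsilon\cong R^2_{2k+\epsilon}$. Conjugation by $\omega\in T$ becomes $\psi\mapsto\psi(z/\omega)$, and $s$ acts on $Y_k^\pm$ by $\psi\mapsto1/\psi(1/z)$.

A map commutes with $C$ exactly when it has the form $z\psi(z^p)$. Hence
\begin{equation}\label{fixed}
(Y_k^\epsilon)^C=Y^\epsilon_{k/p}\ \text{ if }p\mid k,\qquad(Y_k^\epsilon)^C=\emptyset\ \text{ otherwise},
\end{equation}
where $T$ acts on $Y_{k/p}^\epsilon$ through its $p$th power. The two conditions defining $Y_k^\epsilon$ make a coefficient of $z^k$ and a constant coefficient of $\psi$ non-zero. Their ratio gives a $T$-map $Y_k^\epsilon\to T/\mu_k$.

For $\epsilon=\pm1$, put $n=k$ if $\epsilon=1$ and $n=k-1$ if $\epsilon=-1$. Writing
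$$\psi=\zeta\Bigl(z^k\prod_{i=1}^n\frac{1-x_i/z}{1-y_iz}\Bigr)^{\epsilon}$$
identifies $Y_k^\epsilon$ with $\CC^*\times Z_n$, where
$$Z_n=\{(\mathbf x,\mathbf y)\in\mathrm{Sym}^n\CC\times\mathrm{Sym}^n\CC\mid x_iy_j\neq1\text{ for all }i,j\}.$$
The action is $\omega(\zeta,\mathbf x,\mathbf y)=(\omega^{-\epsilon k}\zeta,\omega\mathbf x,\omega^{-1}\mathbf y)$ and $s(\zeta,\mathbf x,\mathbf y)=(\zeta^{-1},\mathbf y,\mathbf x)$. Passing to $C$-fixed points replaces $n$ by $\lfloor n/p\rfloor$. Lemma \ref{sections} gives
\begin{equation}\label{betti}
P(Y_k^\pm)=(1+t)a_n,\qquad P(Z_n)=a_n,\qquad P(Y_k^0)=a_k+ta_{k-1}.
\end{equation}
Finally, at $t=1$ both $\sum_jb_{pj}v^j$ and $\sum_ja_jv^j$ equal $(1-v)^{-1}\prod_{i\geq0}(1+v^{p^i})/(1-v^{p^i})$. Since $b_j$ depends only on $\lfloor j/p\rfloor$, we obtain
\begin{equation}\label{total}
b_j(1)=a_{\lfloor j/p\rfloor}(1).
\end{equation}

\section{The homology of \texorpdfstring{$\M_d$}{Md}}\label{homology}

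\subsection{Quotients by the circle}\label{circle}
Call a $T$-space or $T$-pair $E$ \emph{split} if it admits a $T$-map to some $T/\mu_l$ with $p\nmid l$. Then $H^*_T(E)=H^*(E/T)$, and $u$ acts on it by zero. If $T$ is made to act through its $p$th power, the equivariant cohomology becomes $H^*(E/T)\otimes H^*(BC)$. To see this, note that the two Borel constructions are those of a fiber for $\mu_l$ and for $\mu_l\times C$. In particular, $Y_k^\epsilon$ is split when $p\nmid k$.

Suppose now that $p\mid k$, and write $Y=Y^\epsilon_k$ and $Y'=Y^C$. Let $M\subset\Rat_{k+\epsilon}$ be $\{f(\infty)=\infty\}$ if $\epsilon\in\{1,0\}$, and $\{f(\infty)\neq\infty\}$ if $\epsilon=-1$. Thus $Y\subset M\simeq\Rat^*_{k+\epsilon}$. For $\epsilon=1,0,-1$, the complement $M-Y$ is $Y^0_{k+1}$, $Y^+_{k-1}$, $sY^0_{k-1}$ respectively. In each case one of $Y$ and $M-Y$ is a divisor as in Lemma \ref{sections}(1). Since $M-Y$ is split, we have $M^C=Y'$, and the pair $(M,Y)$ is split after thickening and excision.

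\begin{lemma}\label{structure}
The space $M$ is $C$-formal, and $H^*_T(Y)=H_T^*(M)\oplus\cT$, where $\cT=\ker u\cong H_T^{*+1}(M,Y)$. Consequently $H^*(M)\oplus\cT$ injects into $H^*(Y)$, and $\cT$ is the kernel of the restriction to $H_T^*(Y')$.
\end{lemma}

\begin{proof}
Formality follows from \eqref{betti} and \eqref{total}. So $H^*_T(M)$ injects into the free $\F_p[u]$-module $H_T^*(Y')$. It therefore injects into $H_T^*(Y)$ and meets $\cT$ trivially.

Let $\alpha\in H^*_T(Y)$. It suffices to extend $u\alpha$ to a class in $H_T^*(M)$ that vanishes in $H^*(M)$, for such a class is divisible by $u$. If $\epsilon\neq1$, an extension exists because $u$ kills $H^*_T(M,Y)$. It vanishes in $H^*(M)$ by the injectivity in Lemma \ref{sections}(1). If $\epsilon=1$, the divisor $Y$ is cut out by the constant term of the monic numerator, so its equivariant Euler class is $\pm(k+1)u$. A multiple of the Gysin image of $\alpha$ then extends $u\alpha$, and it vanishes in $H^*(M)$ by Lemma \ref{sections}(1).
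\end{proof}

Let $O\cong T/\mu_k$ be the orbit in $Y'$ of $z^{k+1}$, $z+z^{1-k}$ or $z^{1-k}$, according as $\epsilon=1,0,-1$. The resultant of the suitably monic pair of polynomials has $T$-weight $\pm k(k\pm1)$ on $M$, so its winding number on $O$ is prime to $p$. By Theorem \ref{ccmm}, $H^*(M)\to H^*(O)$ is an isomorphism on $\beta$-homology.

\begin{lemma}\label{intersection}
In the sequence \eqref{MV} for the $T$-space $Y$, we have $I_1\cap I_2=H^0$.
\end{lemma}

\begin{proof}
We first show that $H^*(M)\to H^*(Y')$ kills the image of $\beta$. The values $f(0),f(\infty)\in\{0,\infty\}$ are constant on $Y'$. Let $\mathcal P\simeq\Omega S^2$ be the space of paths between them. The continuous $C$-equivariant maps with these values are those of the form
$$f(re^{i\vartheta})=e^{i\vartheta}\gamma_{p\vartheta}(r),$$
where $\gamma$ is a free loop in $\mathcal P$. Concatenation at the end $r=\infty$ identifies this free loop space with $\mathcal P\times\Omega^2S^2$ up to homotopy. Its inclusion into the maps based at $\infty$ then has the form $(\gamma,\xi)\mapsto\iota(\gamma)+p\xi$ for a map $\iota:\mathcal P\to\Omega^2S^2$, because a copy of $\xi$ is inserted in each of $p$ sectors.

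The $p$th power map is trivial on the homology of a component of $\Omega^2S^2$, by primitive generation. The integral homology of $\mathcal P$ is torsion free. Hence $\beta$ vanishes on the image of $H_*(Y')$ in $H_*(\Omega^2S^2)$. Since $H_*(M)$ injects into the latter, the claim follows.

Next, $H^*_T(Y')$ injects into $H^*(Y')\otimes H^*(BC)$, and $I_2$ lands in $H^*(Y')\otimes1$. So $I_2$ injects into $H^*(Y')$. Identify $I_1$ with $H^*_T(M)$, and let $\alpha\in I_1\cap I_2$ have positive degree. Then $\beta\alpha\in I_2$ vanishes in $H^*(Y')$, so $\beta\alpha=0$. The image of $\alpha$ in $H^*(M)$ is thus a $\beta$-cycle. It vanishes on $O$ because $\alpha\in I_2$, so it is a $\beta$-boundary. Hence it vanishes in $H^*(Y')$, and $\alpha=0$.
\end{proof}

For any $k$, let $\cS(Y)$ and $\cK(Y)$ be the kernel and the image of $H^*(Y/T)\to H^*(Y)$.

\begin{proposition}\label{recursion}
Let $Y=Y_k^\epsilon$. If $p\nmid k$, then $\cS(Y)=0$ and $P(\cK(Y))=P(Y)/(1+t)$. If $p\mid k$, the image of $H^*(Y/T)$ in $H_T^*(Y)$ is $\F_p\oplus\cT\cong\cK(Y)$, and
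\begin{align}
P(\cK(Y))&=1+\frac{P(Y)-r_{k+\epsilon}}{1+t},\label{recK}\\
P(\cS(Y))&=P(\cS(Y'))+t\Bigl[\frac{P(Y')-r_{k+\epsilon}}{1-t^2}-P(\cK(Y'))+1\Bigr].\label{recS}
\end{align}
Moreover, $H_T^*(Y')/(I_1+I_2)$ and $\cS(Y)$ are $\beta$-acyclic.
\end{proposition}

\begin{proof}
The Gysin sequence gives $P(Y)=P(\operatorname{coker}u)+tP(\ker u)$. Everything except the last sentence follows from this, the two lemmas and \eqref{count}, since $I_2\cong\cK(Y')$.

Filtering by powers of $u$ shows that $H^{>0}_T(M)\to H_T^{>0}(O)$ is an isomorphism on $\beta$-homology. We claim the same for $H_T^*(Y')/I_2\to H^{>0}_T(O)$. If $p^2\nmid k$, the source is $H^*(Y'/T)\otimes\tH^*(BC)$ and the target is $\tH^*(B\mu_k)$, and both are $\beta$-acyclic. If $p^2\mid k$, let $M'$ and $\cT'$ be the objects attached to $Y'=Y_{k/p}^\epsilon$. The map $H^*_T(M')\to H_T^*(Y')$ of free $\F_p[u]$-modules is injective modulo $u$, hence injective. Since $(M',Y')$ is split and $I_2=\F_p\oplus\cT'$, we obtain an exact sequence
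$$0\to H^{>0}_T(M')\to H^*_T(Y')/I_2\to\cT'\otimes\tH^*(BC)\to0.$$
The last term is $\beta$-acyclic, and the first has the $\beta$-homology of $H^{>0}_T(O)$ as before. This proves the claim.

Thus the injection $H^{>0}_T(M)\to H_T^*(Y')/I_2$ has a $\beta$-acyclic cokernel. By \eqref{count} and induction, $\cS(Y)$ is $\beta$-acyclic.
\end{proof}

\subsection{Odd primes, and the prime \texorpdfstring{$2$}{2} in even degree}\label{cyclic}
A map commuting with $V$ fixes both or neither of $0,\infty$, so it has odd degree by \eqref{fixed}. In cases (1)--(3), therefore, all stabilizers have cyclic Sylow $p$-subgroups, and \eqref{MV} applies to the $K$-space $X$.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} in cases (1)--(3)]
\emph{Case (1).} It is shown in \cite[\S3.4]{BFN} that $H^*(X)$ is free over $H^*(\M_d)$ on $1$ and a generator of $H^3(X)$. This generator is a $\beta$-cycle, since $\hb(X)=1+t^3$. Proposition \ref{unbased} gives $P(\M_d)=b_d$ and $\hb(\M_d)=1$.

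\emph{Case (2).} Take $Y=Y_d^0$, so that $M=\Rat_d^*$ and $X^C=Y'\sqcup sY'$. The Wang sequence gives $\dim H^*(X)\leq2r_d(1)=\dim H^*(X^C)$. Hence $X$ is $C$-formal and $P(X)=(1+t^2)r_d$.

The class of the divisor $M$ in $H_T^2(X)$ has degree $\pm(d+1)$ on $K/T$, since a map has $d+1$ fixed points. By the Leray--Hirsch theorem, $H_K^*(X)$ injects into $H^*_T(X)$ and has Poincar\'e series $r_d/(1-t^2)$. It therefore injects into $H^*_N(X^C)=H_T^*(Y')$. Its image lies in $H_T^*(M)$, and equals it by dimension.

So the sequences \eqref{MV} for $(K,X)$ and for $(T,Y)$ have the same $I_1$ and $I_2$. By \eqref{count}, $\tH^*(\M_d)$ is $\beta$-acyclic and $\bar P=P(\cS(Y_d^0))$. Now $P(Y_k^0)=1+t+\hat a_k$ and $r_k=1+t+\hat b_k$. Summing \eqref{recS} over $k=d_0,\dots,d_{e-1}$ gives the formula.

\emph{Case (3).} We first refine Proposition \ref{recursion} for $Y=Y_k^\pm$. Let $P^W$ be the Poincar\'e series in which a class negated by $s$ counts with a factor $\sigma$, where $\sigma^2=1$. By \eqref{betti} and Lemma \ref{sections}(2),
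$$P^W(Y)=(1+\sigma t)a_n^\sigma,\qquad\text{where }a_n^\sigma=\sum_{i=0}^n(\sigma t^2)^ir_{n-i}.$$
Suppose $p\mid k$. The group $W$ acts on the ring $I_1=H^*_T(Y)/\cT$, it negates $u$, and $I_1/u\cong H^*(M)=B\oplus\rho B$. The space $\Rat_{k+\epsilon}$ has $C$-fixed set $Y'$, so it is $C$-formal by Proposition \ref{unbased} and \eqref{total}. The map from $H_T^*(\Rat_{k+\epsilon})/u=H^*(\Rat_{k+\epsilon})$ onto $B$ is $W$-equivariant, so $W$ acts trivially on $B$. Restriction to $O$ shows that $s$ negates $\rho$. Hence
$$P^W(I_1)=\frac{(1+\sigma t)b_n}{1-\sigma t^2}.$$
The Gysin sequence now shows that $P^W(\cK(Y))$ is $a^\sigma_n-\bar b_n$ if $p\mid k$, and $a_n^\sigma$ otherwise.

Take $Y=Y^\epsilon_{d-\epsilon}$, where $d\equiv\epsilon\pmod p$. Summing the contributions of \eqref{count} gives
$$P^W(\cS(Y))=\frac t{1-\sigma t^2}\Bigl[\sigma(t+t^2)\Bigl(\sum_{j=1}^e\bar a^\sigma_{d_j}-\sum_{j=1}^{e-1}\bar b_{d_j}\Bigr)-(1+\sigma t)\bar b_d\Bigr].$$
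We have $X^C=Y'\subset M$, and $H^*_K(X)=H^*_T(X)^W$ injects into $I_1^W$. Both have Poincar\'e series $(1+t^3)b_d/(1-t^4)$, so they are equal. By \eqref{count}, $\tH^*(\M_d)$ is $\beta$-acyclic and $\bar P=P(\cS(Y)^W)$. The invariant part of $\sigma a_n^\sigma/(1-\sigma t^2)$ is $t^2c_n/(1-t^4)$, and the formula follows.
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2} in odd degree}\label{dihedral}
For the rest of \S\ref{homology}, let $p=2$ and let $d$ be odd. Write $C=\langle\tau\rangle$, $H^*(BC)=\F_2[\eta]$ and $H^*(BW)=\F_2[w]$. We shall pass from $X/T$ to $X/N$, and then to $X/K$.

Put $Q_n=Z_n^s=\{\mathbf x\mid x_ix_j\neq1\text{ for all }i,j\}$. This is an affine variety of dimension $n$, and $Q_n^\tau\cong Q_{n'}$ with $n'=\lfloor n/2\rfloor$. We have $X^C=Y^+_{d_1}\sqcup Y^-_{d_1+1}$, so $X^V$ consists of four copies of $Q_{d_1}$. The normalizer of $V$ in $K$ is the octahedral group $S_4$.

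\begin{lemma}\label{Q}
\begin{enumerate}
\item We have $q_n(1)=a_n(1)=b_{2n}(1)$, and $(1-t)^2$ divides $2q_n-3a_n+b_{2n}$.
\item We have $P(Q_n)=q_n$. An element of order $3$ in $S_4$ has Brauer trace $g_{d_1}$ on $H^*(X^V)$.
\item The $\eta$-torsion of $H^*_C(Q_n)$ maps isomorphically onto $(1+\tau)H^*(Q_n)$ and has Poincar\'e polynomial $(q_n-a_{n'})/2$. The quotient by it has Poincar\'e series $a_{n'}/(1-t)$.
\item The spaces $X$, $X^C$ and $X^s$ are $V$-formal, and $P(X)=(1+t)(1+t^2)b_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The generating functions of $q_n$, $a_n$ and $b_{2n}$ all have the form
$$\frac1{(1-v)(1-t^{m}v)(1-t^{m'}v)}\prod_{i\geq1}\frac1{1-t^{m_i}v^{2^i}},$$
with $(m,m';m_i)$ equal to $(1,1;2^i-1)$, $(1,2;2^{i+1}-1)$ and $(2,3;2^{i+2}-1)$ respectively. They agree at $t=1$. There, the combination of their logarithmic $t$-derivatives with coefficients $2,-3,1$ vanishes.

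(2) The bundle $\mathcal O(2n+1)\otimes\CC^2$ is $K$-equivariant. For a character of $V$, its semi-invariant sections form a rank two bundle $\cF$ on $\mathbb{CP}^1/V$. Over each of the three branch points their values lie in a line, which gives functionals $\ell_1,\ell_2,\ell_3$.

Non-trivial elements of $V$ have trace zero on $\CC^2$, so the pairs of forms of any odd degree make up a multiple of the regular representation. Imposing $\ell_i=0$ amounts to dividing by a semi-invariant quadratic form. Hence $h^0(\cF_I(j))=\max(0,n+1-|I|+2j)$ for all $I$ and $j$, and $\cF$ is a marked bundle. Thus each of the four components of $\Rat_{2n+1}^V$ is $R_n^3\cong Q_n$. An element of order $3$ permutes three of the components cyclically, and it permutes the marks of the fourth. Now apply Lemma \ref{sections}.

(3) On that fourth component, $z\mapsto iz$ acts as $\tau$ and exchanges two marks. By Lemma \ref{sections}(3), each positive column of the $E_2$ page of the Borel spectral sequence has Poincar\'e polynomial at most $a_{n'}$. By the localization theorem, $H_C^*(Q_n)$ has rank $q_{n'}(1)=a_{n'}(1)$. So the bound is attained and the spectral sequence degenerates. The torsion of $E_\infty$ is $(1+\tau)H^*(Q_n)$, and it lifts to torsion classes by the transfer.

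(4) The Wang sequence gives $\dim H^*(X)\leq2r_d(1)=4q_{d_1}(1)=\dim H^*(X^V)$. So equality holds here and in the intermediate Smith inequalities.
\end{proof}

For an $N$-space $E$ with finite stabilizers, put $F(E)=(E/T)^W$, and let $\Lambda(E)$ be the image of $H^*(F(E))\to H^*(E^s)$. The map $E^s/C\to F(E)$ is onto, since all elements of $N-T$ are conjugate under $T$. The preimage of $F(E^C)$ is $E^V$. Elsewhere the map is injective: if $y$ and $\omega y$ lie in $E^s$, then $\omega^2$ fixes $y$, so one of $\pm\omega$ does when the stabilizer of $y$ in $T$ has odd order. We obtain an exact sequence
\begin{equation}\label{MVF}
\cdots\to H^*(F(E))\to H^*_C(E^s)\oplus H^*(F(E^C))\to H^*(E^V)[\eta]\to\cdots,
\end{equation}
which receives a restriction map from the sequence \eqref{MV} for $T$.

For $Y=Y_k^\pm=\CC^*\times Z_n$, write
$$\kappa=P(\cK(Y)),\quad\pi=P(Y/T)-\kappa,\quad\lambda=P(\Lambda(Y)),\quad\phi=P(F(Y))-\lambda.$$
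A prime on these letters refers to the $C$-fixed set. For $X^C$ it denotes the sum over the two components.

\begin{proposition}\label{formal}
The spaces $Y/T$ and $X/T$ are $W$-formal, and $\kappa(1)=\lambda(1)$. If $k$ is odd, then $\kappa=a_n$, $\lambda=q_n$ and $\pi=\phi=0$. If $k$ is even, then $\Lambda(Y)=\F_2\oplus(1+\tau)H^*(Y^s)$ and
\begin{align*}
\kappa&=a_n-\bar b_n,&\pi&=\pi'+t\Bigl[\frac{a_{n'}-b_n}{1-t}-\kappa'+1\Bigr],\\
\lambda&=q_n-\bar a_{n'},&\phi&=\phi'+t\Bigl[\frac{2q_{n'}-2a_{n'}}{1-t}-\lambda'+1\Bigr].
\end{align*}
Furthermore, $\hb(X/T)=1+t^2$ and
\begin{align*}
P(X/T)&=1+\pi'+t\Bigl[\frac{2a_{d_1}-(1+t^2)b_d}{1-t}-\kappa'+1\Bigr],\\
P(F(X))&=1+\phi'+t\Bigl[\frac{4q_{d_1}-2(1+t)a_{d_1}}{1-t}-\lambda'+1\Bigr].
\end{align*}
\end{proposition}

\begin{proof}
The formulas for $\kappa$ and $\pi$ are those of Proposition \ref{recursion}. Let $M^\pm\subset X$ be the spaces $M$ attached to $Y^+_{d-1}$ and $Y^-_{d+1}$. Applying Lemma \ref{intersection} to both shows that $I_1\cap I_2=\F_2$ in the sequence \eqref{MV} for $(T,X)$. This gives $P(X/T)$.

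Cut $X$ along the preimage of the equator under $f\mapsto f(\infty)$. This preimage is $T\times M^+$, and the two halves are $T$-homotopy equivalent to $M^+$ and $M^-$. Since $X$ is $C$-formal, we get an exact sequence
\begin{equation}\label{halves}
0\to H_T^*(X)\to H_T^*(M^+)\oplus H_T^*(M^-)\to H^*(M^+)\to0.
\end{equation}
Thus $H_T^*(X^C)/(I_1+I_2)$ contains $\tH^*(M^+)$, and the quotient is $\beta$-acyclic by Proposition \ref{recursion}. By \eqref{count}, $\hb(X/T)=1+t^2$.

We turn to the fixed sets. We have $Y^s=\{\pm1\}\times Q_n$. If $k$ is odd, then $F(Y)=Y^s/C=Q_n$, and the claims follow from Lemma \ref{Q}. If $k$ is even, apply \eqref{count} to \eqref{MVF}, using induction and Lemma \ref{Q}(3). The result is that $P(F(Y))$ equals the asserted value of $\lambda+\phi$ plus
$$(1+t)\bigl(P(I_1\cap I_2)-1\bigr).$$
By Lemma \ref{Q}(1), the asserted values satisfy $\lambda(1)=\kappa(1)$ and $\phi(1)=\pi(1)$. The Smith inequality for $W$ acting on $Y/T$ therefore forces $I_1\cap I_2=\F_2$, and it is an equality. This proves all claims about $Y$.

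The same argument applies to $X$. Here $H_C^*(X^s)$ is free with Poincar\'e series $2(1+t)a_{d_1}/(1-t)$. The two asserted polynomials agree at $t=1$ because
$$4q_{d_1}-(4+2t)a_{d_1}+(1+t^2)b_d\equiv2(2q_{d_1}-3a_{d_1}+b_d)\equiv0\pmod{(1-t)^2}.\qedhere$$
\end{proof}

\begin{lemma}\label{key}
The map $H^i(X/N)\to H^i(X/T)$ is zero for $i>0$.
\end{lemma}

We postpone the proof to \S\ref{keyproof} and first complete the computation.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} in case (4)]
Use the sequence \eqref{MV} for the involution $s$ of $X/T$. By formality and Lemma \ref{key}, it reduces to
\begin{equation}\label{XN}
0\to H_W^{>0}(X/T)\to H^*(F(X))\otimes\tH^*(BW)\to\tH^{*+1}(X/N)\to0.
\end{equation}
Hence $P(X/N)=1+t+t\bigl(tP(F(X))-P(X/T)\bigr)/(1-t)$. One component of $X^C$ has $k$ odd, and for the other $k$ is exactly divisible by $2^{e-1}$. Summing the recursions of Proposition \ref{formal} gives
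$$(t\phi'-\pi')-t(t\lambda'-\kappa')=\frac{t^2\Theta}{1-t}-2t(tq_{d_1}-a_{d_1}),$$
and therefore
\begin{equation}\label{PXN}
P(X/N)=1-t^2+\frac{t^2}{(1-t)^2}\bigl[t\Theta+2t(1+t)q_{d_1}-2t(2+t)a_{d_1}+(1+t^2)b_d\bigr].
\end{equation}

Let $\Sigma=K\cdot X^C$ and $\mathcal L=H^*(X/K,\Sigma/K)=H_K^*(X,\Sigma)$. The fibers of $\Sigma/N\to\Sigma/K$ are the spaces $\mathbb{RP}^2/\Gamma=S^2/(\Gamma\times\{\pm1\})$ with $|\Gamma|$ even. They are discs, since $\Gamma\times\{\pm1\}$ contains a reflection. So $H^*(\Sigma/N)=H^*(\Sigma/K)$. The Leray--Hirsch theorem gives $H^*(X/N,\Sigma/N)=\mathcal L\oplus w\mathcal L\oplus w^2\mathcal L$. Comparing the long exact sequences of the two pairs, we find
\begin{equation}\label{NK}
H^*(X/N)=H^*(X/K)\oplus(w\mathcal L\oplus w^2\mathcal L),
\end{equation}
where both summands are stable under $\beta$.

We next compute $P(\mathcal L)$. Let $D=S_4\cap N$. The double mapping cylinder of
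$$K\times_NX^C\leftarrow K\times_DX^V\to K\times_{S_4}X^V$$
maps to $\Sigma$. Its fiber over a point with stabilizer $\Gamma$ is the incidence graph of involutions and four-groups in $\Gamma$. This graph is a tree unless $\Gamma$ is $A_5$ or dihedral of twice odd order. In those cases $\Gamma$ permutes a family of trees transitively, with stabilizer $A_4$ or $\mu_2$, and the stabilizer has the same mod $2$ cohomology as $\Gamma$. So the cylinder computes $H^*_K(\Sigma)$, and we have an exact sequence
$$\cdots\to H^*_K(\Sigma)\to H^*_N(X^C)\oplus H^*_{S_4}(X^V)\to H^*_D(X^V)\to\cdots.$$

An $\F_2[S_3]$-module is the sum of its $\Z/3$-invariants and of copies of the two-dimensional simple projective module. Apply this to the cochains of $X^V\times BV$, with $S_3=S_4/V$. We see that $H^*_{S_4}(X^V)\to H^*_D(X^V)$ is injective, and that its cokernel counts the copies of that module in $H^*_V(X^V)$. By Lemma \ref{Q}(2), the cokernel has Poincar\'e series
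$$\Psi=\frac13\Bigl[\frac{4q_{d_1}}{(1-t)^2}-\frac{g_{d_1}}{1+t+t^2}\Bigr].$$
By Lemma \ref{Q}(4), the image of $H_K^*(\Sigma)$ in $H_N^*(X^C)$ is torsion free over $H^*(BK)=\F_2[w_2,w_3]$ and contains the free module $H^*_K(X)$. The quotient is finite dimensional, because $\mathcal L$ is. A free module over this ring has depth two, so the extension splits and the quotient is zero. Consequently
\begin{equation}\label{PL}
\begin{split}
P(\mathcal L)&=t^2\bigl[\Psi-P(H_N^*(X^C))+P(H_K^*(X))\bigr]\\
&=t^2\Bigl[\Psi-\frac{2a_{d_1}}{(1-t)^2}+\frac{(1+t^2)b_d}{(1-t)(1-t^3)}\Bigr].
\end{split}
\end{equation}
Subtracting $(t+t^2)P(\mathcal L)$ from \eqref{PXN} gives formula (4).

It remains to prove $\beta$-acyclicity. Filter $H_W^*(X/T)$ by powers of $w$. Since $\hb(X/T)=1+t^2$, the first page of the spectral sequence for its $\beta$-homology has basis $w^j,w^j\xi$ with $\deg\xi=2$. The first differential is a derivation sending $w$ to $w^2$ and $\xi$ to $0$ or $w\xi$. So at most $1$ and $\xi$ survive. The middle term of \eqref{XN} is $\beta$-acyclic. By \eqref{XN} and \eqref{NK}, the $\beta$-homology of $\tH^*(\M_d)$ therefore has dimension at most one. Its Euler characteristic is zero, because $\M_d$ is rationally acyclic \cite[Theorem 1.1]{BFN}. Hence it vanishes.
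\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
Adjoining $0$ to $\mathbf x$ and to $\mathbf y$ gives $N$-equivariant inclusions $Z_{j-1}\subset Z_j$. Put $G_j=Z_j/Z_{j-1}$, with $G_0=S^0$. Then $G_{2l}^C=G_l$, while $G_j^C$ is a point for odd $j$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item For a closed subgroup $\Gamma\subset N$ and a $\Gamma$-space $E$,
$$H^*((E\times Z_n)/\Gamma)\cong\bigoplus_{j\leq n}\tH^*((E_+\wedge G_j)/\Gamma).$$
This splitting is natural in $(\Gamma,E)$, linear over $H^*(E/\Gamma)$, and compatible with restriction to $Z_{n-1}$.
\item We have $\tH^{<j}(G_j)=0$, and $\tH^j(G_j)$ has a single non-zero class $\theta_j$. Let $j\geq1$, let $\Omega=\{\omega\mid\omega^j=-1\}$, and let $S^\Omega$ be the one-point compactification of $\mathbb R^\Omega$. There is a $\mu_jW$-map $S^\Omega\to G_j$ that detects $\theta_j$. If $j=2l$, its restriction to $C$-fixed points detects $\theta_l$.
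\item If $j\geq2$, then $\theta_j$ does not descend to $G_j/W$. If moreover $j$ is even, then $\beta\theta_j$ does not descend to $G_j/C$.
\item If $j$ or $k$ is odd, then $\tH^*(G_j/\mu_k)=\tH^*_{\mu_k}(G_j)$, and $\theta_j$ descends to $G_j/\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathbf x^I$ be obtained from $\mathbf x$ by replacing the entries indexed by $I$ with $0$. The formula
$$\varrho(\mathbf x,\mathbf y)=\sum_{I,J\neq\emptyset}(-1)^{|I|+|J|}(\mathbf x^I,\mathbf y^J)$$
defines a continuous $N$-map from $Z_j$ to the free abelian group on $Z_{j-1}$. On $Z_{j-1}$ it is the inclusion. By the Dold--Thom theorem it induces the required retractions.

(2) The first assertion follows from (1), as $a_j-a_{j-1}=t^j+\text{higher terms}$. Choose a loop $\nu$ based at $0$ that winds once around $1$ and stays in a narrow sector about the positive real axis. Define $(S^1)^\Omega\to Z_j$ by
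$$\mathbf x=\{\omega\,\nu(\vartheta_\omega)\}_{\omega\in\Omega},\qquad\mathbf y=\{\omega^{-1}\nu(\vartheta_\omega)\}_{\omega\in\Omega}.$$
This map is equivariant and sends the fat wedge into $Z_{j-1}$, so it induces $S^\Omega\to G_j$.

To see that the torus is non-zero in $H_j(Z_j)$, map $Z_j$ to $\Omega^2_jS^2$ by the principal part of $\prod_i(1-y_iz)/(z-x_i)$, and shrink $\nu$ to a small circle about $1$. The poles are then almost stationary, and the $j$ residues rotate once, independently. So the torus represents the $j$th Pontryagin power of the generator of $H_1$, which is non-zero by Theorem \ref{ccmm}. On the other hand, $\varrho$ kills this class: once $x_\omega$ is replaced by $0$, the loop traced by $y_\omega$ contracts within its sector. Hence the class does not come from $Z_{j-1}$, and it detects $\theta_j$. On $C$-fixed points we get the same construction with $\Omega^2$ and $\nu^2$.

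(3) If an involution acts smoothly and non-trivially on a closed connected manifold, the mod $2$ fundamental class dies in the quotient. Applied to $s$ acting on the torus, this gives the first claim. For the second, use the manifold $T\times_{\mu_j}(S^1)^\Omega$, on which $C$ acts non-trivially. Its map to $G_j$ factors through the Thom space of $T\times_{\mu_j}\mathbb R^\Omega\to T/\mu_j$, and $\theta_j$ pulls back to the Thom class. This bundle is non-orientable, because a $j$-cycle is odd. So $\beta\theta_j$ is non-zero on the fundamental class.

(4) Away from the base point, all stabilizers have odd order.
\end{proof}

\begin{lemma}\label{Ykey}
For $Y=Y_k^\pm$, the map $H^i(Y/N)\to H^i(Y/T)$ is zero for $i\geq2$.
\end{lemma}

\begin{proof}
We have $Y/T\simeq Z_n/\mu_k$ as $W$-spaces. By Lemma \ref{weights}(1) and Proposition \ref{formal}, each $G_j/\mu_k$ with $j\leq n$ is $W$-formal. It suffices to show that a class $\alpha\in\tH^i(G_j/\mu_k)$ that descends to $G_j/\mu_kW$ is zero. We use induction on the power of $2$ dividing $k$.

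By formality, $\alpha=0$ as soon as $\alpha$ vanishes on the $W$-fixed set. Since $(Z_j/\mu_k)^W$ is an affine variety of dimension $j$, we may assume $i\leq j$. By Lemma \ref{weights}(2) and (3), $\alpha$ then vanishes in $\tH^i_{\mu_k}(G_j)$. If $j$ or $k$ is odd, we are done by Lemma \ref{weights}(4).

Otherwise write $j=2l$. By induction $\alpha$ vanishes on $G_l/\mu_k$, where $\mu_k$ acts through $\mu_{k/2}$. So \eqref{MV} gives $\alpha=\delta\gamma$ with $\gamma\in\tH^{i-1}_{\mu_k}(G_l)$. Put $m=i-1-l$; we may assume $0\leq m\leq l-1$. The image of $\gamma$ in $\tH^*(G_l)[\eta]$ is $\varepsilon\,\theta_l\eta^m$, with $\varepsilon\in\F_2$, plus terms whose coefficients have degree greater than $l$. The fixed set in $G_l$ of any element of $N-T$ is a copy of $Q_l/Q_{l-1}$, which has no cohomology above degree $l$. So if $\varepsilon=0$, the map from \eqref{MV} to \eqref{MVF} shows that $\alpha$ vanishes on the $W$-fixed set, and $\alpha=0$.

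Suppose $m\geq1$, so that $l\geq2$. Write $\mathbb R^\Omega=U_+\oplus U_-$ for the eigenspaces of $\tau$. Then $S^\Omega/C$ is the smash product of $S^{U_+}$ with the unreduced suspension of $\mathbb P(U_-)=\mathbb{RP}^{l-1}$. Its reduced cohomology has the basis $\delta(\theta_l\eta^r)$, $1\leq r\leq l-1$. It is $W$-formal, as is any real projective space with a linear involution. The inclusion of its fixed set is null-homotopic, since $s$ acts non-trivially on $U_+$. Hence no non-zero reduced class descends to $S^\Omega/V$. The pullback $\varepsilon\,\delta(\theta_l\eta^m)$ of $\alpha$ does descend, so $\varepsilon=0$ and $\alpha=0$.

Finally, suppose $m=0$ and $\gamma=\theta_l$. If $l$ or $k/2$ is odd, then $\gamma$ descends to $G_l/\mu_k$, and so $\alpha=0$. Otherwise $l\geq2$, and $\delta\beta\gamma=\beta\alpha=0$ by the case $m=1$. As $\tH^{l+1}_{\mu_k}(G_{2l})=0$, the sequence \eqref{MV} shows that $\beta\theta_l$ descends to $G_l/\mu_{k/2}$. This contradicts Lemma \ref{weights}(3).
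\end{proof}

\begin{lemma}\label{descent}
Let $Y=Y_k^\pm$. If $\gamma\in H^*_W(Y)$ restricts on $Y^s$ to an element of $H^*(Y^s)+\Lambda(Y)[w]$, then $\gamma$ comes from $H^*_W(Y/T)$.
\end{lemma}

\begin{proof}
The module $H_W^*(Y)$ is free over $\F_2[w]$, since $a_n(1)=q_n(1)$. The image of $H_W^*(Y/T)$ in it has rank $\lambda(1)$, by localization. Its image modulo $w$ has dimension $\kappa(1)=\lambda(1)$, by formality. So the cokernel is torsion free. By Lemma \ref{weights}(1), the same holds for each subspace $Y_{(j)}=\CC^*\times Z_j$ with $j\leq n$.

It follows that the lemma holds on $Y_{(j)}$ in degrees greater than $j$. Indeed, $H^{>j}(Y^s_{(j)})=0$, so such a class restricts into $\Lambda(Y_{(j)})[w]$. Its product with some power of $w$ then descends, and so the class itself descends.

Suppose that $\gamma$ is a counterexample. Subtract a class that descends, and restrict to a suitable $Y_{(j)}$. By Lemma \ref{weights}(1), we obtain a counterexample on $Y_{(j)}$ that lies in $H^*_W(Y_{(j)},Y_{(j-1)})$. Its degree is at most $j$, so it is the unique equivariant lift of $\theta_j$. Its Bockstein satisfies the hypothesis and has degree $j+1$, so it descends. By Lemma \ref{weights}(3), either $j=0$ or one of $j,k$ is odd. Then $\theta_j$ descends to $G_j/\mu_k$, and it does so equivariantly because this space is $W$-formal. This is a contradiction.
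\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Proposition \ref{formal} gives $H^1(X/T)=0$, so let $i\geq2$. Put $Y^+=Y^+_{d-1}$, $Y^-=Y^-_{d+1}$ and $\hat Y=Y^+\sqcup Y^-$. The map $\hat Y\to X$ is a homeomorphism on $C$-fixed points, so
$$H^*(X/T,\hat Y/T)=H^*_T(X,\hat Y),$$
where relative groups refer to mapping cones.

For $\vartheta\in I=[0,1]$, let $h_\vartheta$ be post-composition with the rotation through $\pi\vartheta$ about the axis of $s$. Thus $h_1(f)=1/f$, and we have a $W$-map $h:Y^+\times(I,\partial I)\to(X,\hat Y)$. The map $h_1:Y^+\to Y^-$ is $V$-equivariant, so $h_1^*\Lambda(Y^-)\subset\Lambda(Y^+)$ by Proposition \ref{formal}. Formality and Lemma \ref{descent} then give $h_1^*\cK(Y^-)\subset\cK(Y^+)$. Note also that the second map in \eqref{halves} is $(\gamma^+,\gamma^-)\mapsto\gamma^+-h_1^*\gamma^-$.

Let $\alpha\in H_W^i(X/T)$ be pulled back from $X/N$. By Lemma \ref{Ykey} and formality, $\alpha$ vanishes in $H^i_W(\hat Y/T)$. So it lifts to a class $\tilde\alpha\in H^i_W(X/T,\hat Y/T)$. The restriction of $\alpha$ to $F(X)$ involves no positive power of $w$. In the restriction of $\tilde\alpha$ to $(F(X),F(\hat Y))$, the coefficients of the positive powers of $w$ are therefore coboundaries of classes on $F(\hat Y)$. Hence $h^*\tilde\alpha\in H_W^{i-1}(Y^+)$ satisfies the hypothesis of Lemma \ref{descent}, and its image in $H^{i-1}(Y^+)$ lies in $\cK(Y^+)$.

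Now forget the action of $W$. Since $H_T^*(X)\to H_T^*(\hat Y)$ is injective, $\tilde\alpha$ is the coboundary of a pair of classes $\gamma^\pm\in H_T^{i-1}(Y^\pm)$. Their components in $\cT$ descend to $\hat Y/T$. Discarding these components changes neither $\alpha$ nor the condition $h^*\tilde\alpha\in\cK(Y^+)$. So we may assume $\gamma^\pm\in H_T^{i-1}(M^\pm)$. The class $\gamma^+-h_1^*\gamma^-\in H^{i-1}(M^+)$ then restricts to an element of $\cK(Y^+)$. It has positive degree, so it is zero by Lemma \ref{structure} and Proposition \ref{recursion}. By \eqref{halves}, the pair $(\gamma^+,\gamma^-)$ extends to $X$. Hence $\tilde\alpha=0$, and $\alpha$ vanishes in $H^i(X/T)$.
\end{proof}

\section{The fundamental group and the first homotopy groups of \texorpdfstring{$\M_d$}{Md}}\label{homotopy}

\begin{proof}[Proof of Theorem \ref{main3}]
We follow \cite[\S4]{BFN}. The universal cover of $\Rat_d$ is the space of pairs $(A,B)$ of binary forms of degree $d$ with resultant $1$, and $\M_d$ is its quotient by a proper action of $\mu_{2d}\times\mathrm{SL}_2(\CC)$. For a proper action of a Lie group on a simply connected manifold, the fundamental group of the quotient is the group of components modulo the subgroup generated by the stabilizers \cite[chap. I, Proposition 8.10]{Luc}. Thus $\pi_1(\M_d)=\mu_{2d}/\Xi$, where $\Xi$ is generated by the scalars by which an element of $\mathrm{SL}_2(\CC)$ can multiply a coprime pair.

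The matrix $\mathrm{diag}(\xi,\xi^{-1})$ acts by
$$(A,B)\mapsto\bigl(\xi A(\xi^{-1}x,\xi y),\ \xi^{-1}B(\xi^{-1}x,\xi y)\bigr).$$
For $\xi=e^{\pi i/d}$ it multiplies $(x^d+y^d,x^{d-1}y)$ by $-e^{\pi i/d}$, as observed in \cite{BFN}. This scalar generates $\mu_{2d}$ when $d$ is even. When $d$ is odd, take also $\xi=i$. This matrix multiplies $(x^d,y^d)$ by $i^{d-1}$ and $(y^d,x^d)$ by $i^{d+1}$, and one of these scalars is $-1$. Hence $e^{\pi i/d}\in\Xi$, and $\Xi=\mu_{2d}$.
\end{proof}

For odd $d$, the argument in \cite{BFN} shows that $e^{\pi i/d}$ is not itself one of the scalars in question. As we have just seen, it is a product of two of them.

\begin{proof}[Proof of Corollary \ref{main4}]
We inspect the formulas of Theorem \ref{main2}. Note that $\bar b_n=0$ for $n<p$, and that $\bar b_n$ starts with $t^{2p-2}$ for $n\geq p$. If $p>d$, we are in case (1), or in case (3) with $d_1=0$, and $\bar P=0$. So let $p\leq d$.

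In case (1), $\bar P$ starts with $t^{2p-2}$, and $p\geq5$. In case (3), it starts with a positive multiple of $t^4$, because $\bar c_n$ has constant term $1$ for $n\geq1$.

In case (2), $\bar P$ is divisible by $t^3$. The coefficient of $t^3$ is $e$ for odd $p$ and $e-1$ for $p=2$. If $p=2$ and $e=1$, then $\bar P$ is a multiple of $t\hat a_{d/2}-\hat b_d$. This vanishes for $d=2$. It does not vanish for $d\geq6$, since $\deg\hat b_d\geq3d/2>d+1=\deg t\hat a_{d/2}$.

In case (4), substitution gives $\bar P=0$ for $d=3$. For $d\geq5$, modulo $t^2$ we have $\bar q_{d_1}\equiv3t$, $\bar a_{d_1}\equiv t$, $\bar g_{d_1}\equiv0$ and $\Theta\equiv mt$, where $m$ counts the indices $2\leq j\leq e$ with $d_j\geq2$. So $\bar P$ starts with $(1+m)t^4$.

Together with $\M_2\cong\CC^2$ \cite{Mil}, this proves (1). It also shows that $H_2(\M_d;\Z)=0$ and computes $H_3(\M_d;\Z)$. Part (2) follows from Theorem \ref{main3} and the Hurewicz theorem. Finally, for $d=p=3$ we get $\bar P=t^3+t^4$. Thus $\M_3$ is simply connected and its only non-zero reduced homology group is $H_3=\Z/3$, which proves (3).
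\end{proof}

\end{document}
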